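# Characterizing an $\aleph_\epsilon$-saturated model by its $\mathcal L_{\infty,\aleph_\epsilon}(d.q.)$-theory: uncountable languages and theories with DOP

Claude

*Autonomous unpublished manuscript*

## Introduction

Harrington asked whether, on the structure side of the main gap [Sh:c], models can be described by invariants of a finitary nature. Shelah [Sh 401] made the question precise with the logic $\mathcal L_{\infty,\aleph_\epsilon}(d.q.)$, which quantifies over algebraic closures of finite sets and measures dimensions. He proved that if $T$ is countable, superstable and has NDOP, then equivalent $\aleph_\epsilon$-saturated models of $T$ are isomorphic. Bouscaren and Hrushovski [BoHr] showed that saturation cannot be omitted. Here we omit countability, and we replace NDOP by a much weaker condition on the single model being characterized.

Consider the basic theory with DOP, in which an infinite fibre is attached to each pair from $X\times Y$. The sizes of the fibres can code a bipartite graph, but in a model where all fibres have one size nothing is coded. In general, call an $\aleph_\epsilon$-saturated model *balanced* if, after the algebraic closure of some finite set is named, conjugate regular types *that have a DOP witness* have equal dimensions in it. The dimensions of all other regular types are unrestricted. Under NDOP every $\aleph_\epsilon$-saturated model is balanced.

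The main theorem, 1.6, says:

> For a superstable theory of any cardinality, every balanced $\aleph_\epsilon$-saturated model is characterized up to isomorphism by its $\mathcal L_{\infty,\aleph_\epsilon}(d.q.)$-theory. Moreover, every map between algebraic closures of finite sets that preserves this logic extends to an isomorphism.

The family of types whose dimensions we leave unrestricted is the largest possible. If the conjugates of even one regular type with a DOP witness are added to it, the conclusion fails. In particular, for superstable $T$ of any cardinality, the logic characterizes all $\aleph_\epsilon$-saturated models exactly when $T$ has NDOP.

The proof in [Sh 401] approximates two decomposition trees in $\omega$ steps. Countability is needed for the bookkeeping, and NDOP for the trees to exhaust the models. We use no trees. We do keep a central idea of that paper, the *addition theorem*: the infinitary type of an independent union is determined by the infinitary types of its parts. In [Sh 401] its general form is obtained from the isomorphism construction. We go in the other direction. We close a back-and-forth system under a rule that forces addition, and prove that the result is still a back-and-forth system. Then we show that in *any* superstable theory an additive system yields an isomorphism. This last step is an induction on rank, modelled on Shelah's proof of the uniqueness of prime models [Sh:c, IV, §4].

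The closest later work is by Laskowski and Shelah [LwSh 933]. They introduced DOP witnesses for individual regular types and the notion of $\mathbf P$-NDOP, and extended the decomposition theory of the first half of [Sh 401] to that setting. We use two of their results, quoted in 1.7(7). To our knowledge the characterization theorem has not been proved before for uncountable theories or under $\mathbf P$-NDOP.

The canonical base argument in 1.14 is a variant of the usual semi-regular analysis; compare [Sh:c, V, 4.11 and X, 7.3] and [Sh 401, §2]. The coding of an order by dimensions in §2 is from [Sh:c, X, §2]; see [Sh 220] and [BLSh 464] for non-structure theorems based on it. What we add there is control of all the remaining dimensions. We do not consider the bounds on quantifier depth for shallow theories given in [Sh 401, §2].

Here is a guide to the paper. The logic is defined in 1.1 and translated into back-and-forth systems in 1.3 and 1.4. Lemma 1.12 turns an additive system into an isomorphism. Lemma 1.21 produces an additive system, and its key step is 1.20. The converse is proved in §2. The appendix deduces absoluteness of isomorphism.

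**Notation.** We work in $\mathfrak C^{eq}$ and treat finite tuples as elements.

- *Closed* means algebraically closed, and $A+B=\mathrm{acl}(A\cup B)$.
- $B\downarrow_A C$ means that $B$ and $C$ are independent over $A$.
- $\perp$ denotes orthogonality, and $U$ is Lascar rank.
- $p|B$ is the type over $B$ parallel to the stationary type $p$.
- $p(M)$ is the set of realizations of $p$ in $M$, and similarly for a set of types.
- Regular types are stationary and non-algebraic.

## §1 $\aleph_\epsilon$-saturated models

**1.1 Definition.** A set is *$\epsilon$-finite* if it has the form $\mathrm{acl}(a)$. Formulas of $\mathcal L=\mathcal L_{\infty,\aleph_\epsilon}(d.q.)$ have at most $|T|$ free variables and are evaluated at sequences contained in an $\epsilon$-finite set. They are built from the first order formulas by negation, conjunction of sets of formulas, and the following quantifiers, where $\kappa$ is any cardinal:

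- (a) "there is $\bar y$, contained in an $\epsilon$-finite set, such that $\varphi(\bar y,\bar x)$";
- (b) "there are at least $\kappa$ elements $y$ such that $\varphi(y,\bar x)$";
- (c) "$\bar x$ lists an $\epsilon$-finite set, the solutions of $\varphi(y,\bar x)$ all realize one regular type over it, and they have dimension at least $\kappa$".

Clause (c) is the restricted form of the dimension quantifier used in [Sh 401].

**1.2 Convention.** 1) $T$ is complete and superstable, and $|T|$ is any infinite cardinal. By superstability, closed subsets of $\epsilon$-finite sets are $\epsilon$-finite. An *a-model* is an $\aleph_\epsilon$-saturated model, that is, one realizing all types over its $\epsilon$-finite subsets. Likewise *a-prime* and *a-isolated* refer to $\mathbf F^a_{\aleph_0}$.

2) A *class* is a non-orthogonality class of regular types. $R(A)$ is the set of classes non-orthogonal to $A$. An elementary bijection $f:A\to A'$ of closed sets induces a bijection $q\mapsto fq$ from $R(A)$ to $R(A')$; see 1.7(3).

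3) For an a-model $M$ and $q\in R(M)$, let $d_M(q)=\dim r(M)$, where $r\in q$ is any type over an $\epsilon$-finite subset of $M$; see 1.7(5).

4) A stationary type is *monomial* if its $U$-rank has the form $\omega^\alpha$.

**1.3 Definition.** Fix models $M_1,M_2$, regarded as disjoint, and let $M,M'$ range over $\{M_1,M_2\}$.

1) A *map* is an elementary bijection from a closed subset of some $M$ onto a closed subset of some $M'$. It is an *$\epsilon$-map* if its domain is $\epsilon$-finite.

2) A *groupoid* is a set $G$ of $\epsilon$-maps that contains all identity $\epsilon$-maps and is closed under inverse, composition, and restriction to closed sets. A *$G$-map* is a map all of whose restrictions to $\epsilon$-finite sets lie in $G$. The $G$-maps are closed under the same operations and under unions of chains.

3) For closed $C\subseteq M$ and $b\in M$, the *orbit* $O(b/C)=O_G(b/C)$ is the set of images of $b$ under $G$-maps extending $\mathrm{id}_C$.

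4) A groupoid $G$ is a *system* if:

- (a) every $f\in G$ with domain $A\subseteq M$ extends in $G$ to $A+b$, for every $b\in M$;
- (b) if $g\in G$ has domain $A+c$, with $A$ closed and $\mathrm{tp}(c/A)$ monomial, then the dimension of $O(c/A)$ over $A$ equals that of $O(gc/gA)$ over $gA$.

5) A groupoid $G$ is *additive* if the following holds whenever $A\subseteq B\cap C$, the three sets are $\epsilon$-finite, and $B\downarrow_A C$: every map with domain $B+C$ whose restrictions to $B$ and $C$ lie in $G$ is itself in $G$.

**1.4 Claim.** Let $F$ be the set of $\epsilon$-maps preserving all $\mathcal L$-formulas.

1) $F$ is a system. If $M_1\equiv_{\mathcal L}M_2$, it contains a map from $M_1$ to $M_2$.

2) Suppose $F$ contains such a map and $M_1$ is an a-model. Then $M_2$ is an a-model, and each $f\in F$ from $M$ to $M'$ *preserves $d$*: that is, $d_M(q)=d_{M'}(fq)$ for all $q\in R(\mathrm{Dom}f)$.

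*Proof.* 1) Clearly $F$ is a groupoid. The sequences of length at most $|T|$ in the two models form a set. So for each sequence $\bar b$ listing an $\epsilon$-finite set, one conjunction $\psi_{\bar b}$ defines its $\mathcal L$-type in both models. Applying 1.1(a) to these formulas gives 1.3(4)(a). If the models are equivalent, it also gives a map from $M_1$ to $M_2$ with domain $\mathrm{acl}(\emptyset)$. In the same way a single formula defines $O(c/A)$ over $A$ and $O(gc/gA)$ over $gA$, so 1.1(c) gives 1.3(4)(b).

2) Every $\epsilon$-finite subset of $M_2$ is the range of a member of $F$ with domain in $M_1$. Pull a type back, realize it in $M_1$, and extend the map. For the last assertion, extend $f$ until some member of $q$ is a type over its domain, and use 1.1(c). $\square_{1.4}$

**1.5 Definition.** 1) ([LwSh 933]) A *DOP witness* for a class $q$ consists of a-models $N_0,\dots,N_3$ such that $N_0\subseteq N_1\cap N_2$, $N_1\downarrow_{N_0}N_2$, $N_3$ is a-prime over $N_1\cup N_2$, and
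$$q\in R(N_3)\setminus\bigl(R(N_1)\cup R(N_2)\bigr).$$
Let $\mathbf P$ be the family of classes with no DOP witness, and put $\mathcal P(A)=R(A)\cap\mathbf P$. Thus $T$ has NDOP iff every class is in $\mathbf P$.

2) An a-model $M$ is *balanced* if there is an $\epsilon$-finite $E\subseteq M$ such that $d_M(q)=d_M(q')$ whenever $q,q'\in R(M)\setminus\mathbf P$ are conjugate under $\mathrm{Aut}(\mathfrak C/E)$.

**1.6 Theorem.** Let $T$ be a complete superstable theory of any cardinality.

1) Let $M$ be a balanced a-model and $N$ any model of $T$. Every $\epsilon$-map from $M$ to $N$ preserving the $\mathcal L$-formulas extends to an isomorphism. In particular, $M\equiv_{\mathcal L}N$ implies $M\cong N$.

2) If $T$ has NDOP, the conclusion of (1) holds for every a-model $M$.

3) For a family $\mathbf Q$ of classes closed under $\mathrm{Aut}(\mathfrak C)$, the following are equivalent:

- (a) $T$ has $\mathbf Q$-NDOP, that is, $\mathbf Q\subseteq\mathbf P$;
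- (b) every a-model $M$ with $d_M$ constant on $R(M)\setminus\mathbf Q$ is characterized up to isomorphism by its $\mathcal L$-theory;
- (c) any two $\mathcal L$-equivalent models as in (b) of cardinality $(2^{|T|})^+$ are isomorphic.

$$*\qquad*\qquad*$$

Besides the forking calculus, we use the following published results. For (1) see [La] or [Wa, §5.1]. For (2)–(6) see [Sh:c, IV, §4; V, §§1–3; X, §§1, 7] and [Pi]. Part (7) is [LwSh 933, Proposition 3.6(4) and Lemma 3.11], applied to our $\mathbf P$.

**1.7 Fact.** 1) The Lascar inequalities hold:
$$U(a/Ab)+U(b/A)\le U(ab/A)\le U(a/Ab)\oplus U(b/A).$$
A stationary type of rank $\omega^\alpha$ is regular and is orthogonal to all types of smaller rank. If $p$ is stationary and the last term of the Cantor normal form of $U(p)$ is $\omega^\alpha n$, with $n>0$, then $p$ is non-orthogonal to a type of rank $\omega^\alpha$.

2) Non-orthogonal regular types are orthogonal to the same types. A type orthogonal to $\mathrm{stp}(a/A)$ and to $\mathrm{stp}(b/Aa)$ is orthogonal to $\mathrm{stp}(ab/A)$. Regular types have weight one, and every element has finite weight over every set.

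3) An automorphism fixing a closed set $A$ pointwise fixes every member of $R(A)$. If $A\subseteq B\cap C$ and $B\downarrow_A C$, then $R(B)\cap R(C)=R(A)$.

4) Over every set $X$ there is an a-prime model. Its elements have a-isolated types over $X$, and its $X$-indiscernible subsets are countable. Now let $N$ be an a-model.

- If $\mathrm{tp}(d/NX)$ is a-isolated, then $X$ dominates $Xd$ over $N$.
- An a-prime model over $Nc$ is also a-prime over $N\cup I$ for a finite $N$-independent set $I$ of realizations of regular types. Each of these types may be prescribed to be any type over $N$ in its class.

5) If $N$ is an a-model, each $q\in R(N)$ contains a type $r$ over an $\epsilon$-finite subset of $N$. The dimension of $r(N)$ is infinite and depends only on $q$. If $N'\succ N$ is an a-model omitting $r|N$, then a basis of $r(N)$ is a basis of $r(N')$.

6) A regular type is *trivial* if pairwise independent sets of its realizations are independent. Triviality depends only on the class.

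7) Suppose $N$ is an a-model, $\mathrm{tp}(d/N)$ is regular of class $q$, and $N'$ is a-prime over $Nd$. If $\mathcal P(N')\ne\mathcal P(N)$, then $q\in\mathbf P$ and $q$ is trivial.

By (1) and (2), every class $q$ contains monomial types, all of the same rank $\omega^\alpha$. We call $\alpha$ the *level* of $q$. A class of level $\alpha$ is orthogonal to all types of rank less than $\omega^\alpha$. By (3) and saturation, if $M$ is an a-model then each $q\in R(M)$ contains a monomial type over an $\epsilon$-finite subset of $M$.

**Discussion.** From now until 1.21, $M_1$ and $M_2$ are a-models. Our first aim is to pass from an additive system to an isomorphism. The difficulty is at limit stages, since the union of a chain of extendible maps need not be extendible. We identify domains over which extension is always possible, and arrange the construction so that only these occur.

**1.8 Claim.** Let $G$ be an additive groupoid. Let $h:C\to C'$ be a $G$-map and let $g:B\to B'$ be in $G$, both from $M$ to $M'$. Suppose they agree on a closed $A\subseteq B\cap C$, and that $B\downarrow_A C$ and $B'\downarrow_{hA}C'$. Then $h\cup g$ extends to a $G$-map from $B+C$ onto $B'+C'$.

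*Proof.* Types over $A$ are stationary, so $h\cup g$ is elementary. Extend it to a map on $B+C$. Every $\epsilon$-finite subset of $B+C$ lies in $B+C_0$ for some $\epsilon$-finite $C_0$ with $A\subseteq C_0\subseteq C$. Now use additivity. $\square_{1.8}$

In 1.9–1.11, $G$ is an additive system.

**1.9 Definition.** Let $C\subseteq M$ be closed. An $\epsilon$-finite $A\subseteq C$ *isolates* $b\in M$ over $C$ if every member of $O(b/A)$ is independent from $C$ over $A$. In that case $O(b/A)=O(b/C)$ by 1.8, and every larger $\epsilon$-finite subset of $C$ also isolates $b$.

We call $C$ *good* if every $b\in M$ is isolated over $C$ by some $A$. Every $\epsilon$-finite set is good.

**1.10 Claim.** Let $C\subseteq M$ be good.

1) $C+b$ is good for every $b\in M$.

2) Every $G$-map with domain $C$ extends to a $G$-map with domain $C+b$.

3) If $\Sigma$ is a set of complete types over $C$, then $C+\Sigma(M)$ is good.

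4) If $r\in S(C)$ is regular and $I$ is a basis of $r(M)$, then $C+I$ is good.

*Proof.* 1) If $A$ isolates $bd$ over $C$, then $A+b$ isolates $d$ over $C+b$.

2) Let $h$ be the map and let $A$ isolate $b$. Extend $h\restriction A$ to $g\in G$ with domain $A+b$. By 1.8 it suffices to show $gb\downarrow_{hA}hC$.

Let $C_0$ be $\epsilon$-finite with $A\subseteq C_0\subseteq C$. Extend $(h\restriction C_0)^{-1}$ in $G$ to $gb$, and let $b^*$ be the image of $gb$. Then $b^*\in O(b/A)$, so $b^*\downarrow_A C_0$. Hence $gb\downarrow_{hA}hC_0$.

3) Put $X=\Sigma(M)$. We first note:

$(*)$ If $\bar x$ is a finite tuple from $X$, $b\downarrow_{C\bar x}X$, and $b^*\bar x^*\in O(b\bar x/C)$, then $b^*\downarrow_{C\bar x^*}X$.

[Why? By (1) and (2), the $G$-map $C+b^*\bar x^*\to C+b\bar x$ over $C$ extends to any finite $\bar y\subseteq X$. The image of $\bar y$ is again in $X$.]

Given $b$, superstability provides $\bar x$ as in $(*)$. Let $A$ isolate $b$ over $C_1=C+\bar x$. If $b^*\in O(b/A)=O(b/C_1)$, then $b^*\downarrow_A C_1$, and $b^*\downarrow_{C_1}X$ by $(*)$. So $A$ isolates $b$ over $C+X$.

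4) Put $X=r(M)$. Given $b$, choose $\bar x$ as in $(*)$. Choose a finite $I_0\subseteq I$ with which each coordinate of $\bar x$ forks over $C$. Let $A$ isolate $b\bar x$ over $C_1=C+I_0$.

Let $b^*\in O(b/A)$. By 1.3(4)(a) there is $\bar x^*$ with $b^*\bar x^*\in O(b\bar x/A)=O(b\bar x/C_1)$. Each coordinate of $\bar x^*$ realizes a forking extension of $r$ over $C_1$, so $\mathrm{tp}(\bar x^*/C_1)\perp r$. As $I\setminus I_0$ is an independent set of realizations of $r|C_1$, we get $\bar x^*\downarrow_{C_1}I$.

By $(*)$ we also have $b^*\downarrow_{C_1\bar x^*}I$. Hence $b^*\downarrow_{C_1}I$. Together with $b^*\downarrow_A C_1$, this shows that $A$ isolates $b$ over $C+I$. $\square_{1.10}$

**1.11 Claim.** Let $h:C\to C'$ be a $G$-map between good sets, let $r\in S(C)$ be monomial, and put $r'=hr$. There are bases $I$ of $r(M)$ and $I'$ of $r'(M')$ such that $h$ extends to a $G$-map from $C+I$ onto $C'+I'$.

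*Proof.* List the orbits over $C$ contained in $r(M)$ as $\langle X_i:i<\delta\rangle$. Apply 1.10(2) to $h$ and $h^{-1}$. It follows that the orbits over $C'$ in $r'(M')$ can be listed as $\langle X'_i:i<\delta\rangle$ so that, for $c\in X_i$, the images of $c$ under $G$-maps extending $h$ are exactly the members of $X'_i$.

Call a subset of $X_i$ *free* if it is independent over $\bigcup_{j<i}X_j$ in the pregeometry $r(M)$, and likewise for $X_i'$. Choose maximal free sets $I_i\subseteq X_i$ and $I'_i\subseteq X'_i$. Then $I=\bigcup I_i$ and $I'=\bigcup I'_i$ are bases.

$(*)_1$ A $G$-map extending $h$, $h^{-1}$ or $\mathrm{id}_C$ sends finite free sets to free sets.

[Why? Restrict it to the closure of the base and the finite set. If the image were dependent over a finite $\bar y$ from the earlier orbits, we could extend the inverse to $\bar y$ by 1.10(1),(2) and pull the dependence back.]

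We claim that $|I_i|=|I'_i|$. By $(*)_1$ we may assume both sets are infinite. Pick $c\in X_i$ and $c'\in X'_i$. Pick $A$ isolating $c$ over $C$ such that $hA$ isolates $c'$ over $C'$. Then $X_i=O(c/A)$, $X'_i=O(c'/hA)$, and $\mathrm{tp}(c/A)$ is monomial. By 1.3(4)(b) and symmetry it is enough to prove:

$(*)_2$ If $J$ is a basis of $X_i$ over $A$, then $|J|=|I_i|$.

[Why? Certainly $|I_i|\le|J|$. For each $n$, take a tuple $\bar c_n$ of $n$ distinct members of $I_i$ and a set $A_n\supseteq A$ isolating it over $C$. Take a finite $J_n\subseteq J$ with $A_n\downarrow_{AJ_n}J$. Then $J^*=J\setminus\bigcup_nJ_n$ is independent over every $A_n$.

All members of $X_i$ lie in one orbit over $A_n$. So by repeated use of 1.8, any $n$ distinct members of $J^*$ form a tuple in $O(\bar c_n/A_n)=O(\bar c_n/C)$. By $(*)_1$, $J^*$ is free. Hence $|J|\le|J^*|+\aleph_0\le|I_i|$.]

Choose a bijection $I\to I'$ taking each $I_i$ onto $I'_i$. Well-order $I$ and add its elements to the domain one at a time, taking unions at limits. Each step is an instance of 1.8, over an $\epsilon$-finite subset of $C$ on which $r$ is based. $\square_{1.11}$

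**1.12 Lemma.** If $G$ is an additive system on a-models of a superstable theory, then every $f\in G$ from $M$ to $M'$ extends to an isomorphism of $M$ onto $M'$.

*Proof.* We prove the following by induction on $\beta$.

$(*)_\beta$ Let $h:C\to C'$ be a $G$-map between good sets, let $C_0\subseteq C$ be closed, and let $p\in S(C_0)$ have rank $\beta$. Then $h$ extends to a $G$-map from $C+p(M)$ onto $C'+(hp)(M')$.

First observe:

$(**)$ Let $h$ be as above, let $\Sigma$ be a set of complete types over $C$, and suppose $(*)_{U(p)}$ holds for all $p\in\Sigma$. Then $h$ extends to a $G$-map from $C+\Sigma(M)$ onto $C'+(h\Sigma)(M')$.

[Why? Well-order $\Sigma$ and treat its members in turn. By 1.10(3), the domain and range are good at every stage, including limit stages.]

Now $(*)_0$ is trivial, so let $\beta>0$. Let $p$ be based on the $\epsilon$-finite set $A\subseteq C_0$. By 1.7(1) there are an $\epsilon$-finite $B\supseteq A$ and a monomial $r\in S(B)$ such that a realization of $p|B$ forks over $B$ with a realization of $r$. Conjugating over $A$, we may assume $B\subseteq M$.

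By 1.10(1),(2), extend $h$ to a $G$-map between good sets with domain $C_1=C+B$. By 1.11, extend it further to $h_2:C_2\to C'_2$, where $C_2=C_1+I$ for a basis $I$ of $(r|C_1)(M)$, and $C_2'$ has the corresponding form. Both sets are good by 1.10(4).

We claim that every $a\in p(M)$ forks with $C_2$ over $C_0$. Otherwise $a\downarrow_A C_2$, so $a$ realizes $p|B$ and $a\downarrow_B C_2$. By saturation, some $c\in r(M)$ forks with $a$ over $B$. Since $r$ has weight one, $c\downarrow_B C_2$. This contradicts the maximality of $I$. The same argument applies in $M'$.

Let $\Sigma$ be the set of forking extensions of $p$ to $C_2$. We have shown that $\Sigma(M)=p(M)$ and $(h_2\Sigma)(M')=(hp)(M')$. All members of $\Sigma$ have rank less than $\beta$. Apply $(**)$ to $h_2$ and restrict the result to $C+p(M)$. This proves $(*)_\beta$.

Finally, apply $(**)$ to $f$ and the set of all complete types over its domain. $\square_{1.12}$

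**Discussion.** It remains to find an additive system. We shall admit a map as soon as it looks correct from the point of view of each class in $\mathbf P$ separately. Additivity is then immediate from 1.13(1), and the work lies in recovering the extension property. By 1.15(1), an extension breaks into steps of two kinds: those that introduce no new class of $\mathbf P$, and those that realize a trivial monomial type. The first kind costs nothing. The second is handled by counting.

**1.13 Claim.** Let $A,B,C$ be closed.

1) If $A\subseteq B\cap C$ and $B\downarrow_A C$, then $\mathcal P(B+C)=\mathcal P(B)\cup\mathcal P(C)$.

2) Suppose $q$ is the only class non-orthogonal to $\mathrm{tp}(c/A)$, and $\mathcal P(A+c)\neq\mathcal P(A)$. Then $q$ is trivial and $q\in\mathbf P$.

3) Suppose $\mathrm{tp}(c/C)$ is regular and trivial. If $B_1\downarrow_C B_2$ and $c\downarrow_C B_\ell$ for $\ell=1,2$, then $c\downarrow_C B_1B_2$. In particular, pairwise independent realizations of trivial regular types over $C$ are independent.

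4) If $c$ is as in (3) and $r\in S(C)$ is non-orthogonal to $\mathrm{tp}(c/C)$, then some realization of $r$ forks with $c$ over $C$.

*Proof.* 1) Put $D=B+C$. Choose a-models $N_0\supseteq A$, $N_1\supseteq N_0B$ and $N_2\supseteq N_0C$, in this order, with
$$N_0\downarrow_A D,\qquad N_1\downarrow_{N_0B}D,\qquad N_2\downarrow_{N_0C}DN_1.$$
Then $N_1\downarrow_{N_0}N_2$, $N_1\downarrow_B D$ and $N_2\downarrow_C D$. By 1.7(3), a class in $R(D)\setminus(R(B)\cup R(C))$ lies in neither $R(N_1)$ nor $R(N_2)$. An a-prime model over $N_1N_2$ contains $D$, so it completes a DOP witness for that class.

2) Let $p\in\mathcal P(A+c)\setminus\mathcal P(A)$. Take an a-model $N_0\supseteq A$ with $N_0\downarrow_A c$. Then $p\notin R(N_0)$. Take $I=\{d_1,\dots,d_n\}$ for $c$ over $N_0$ as in 1.7(4). All the types $\mathrm{tp}(d_i/N_0)$ lie in $q$.

Let $N_i$ be a-prime over $N_{i-1}d_i$. By domination, $d_i\downarrow_{N_0}N_{i-1}$. After moving this chain over $N_0I$, we may assume $c\in N_n$. So $p\in\mathcal P(N_i)\setminus\mathcal P(N_{i-1})$ for some $i$, and 1.7(7) applies.

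3) We may assume the $B_\ell$ are finite. By extending the base independently, we may assume $C$ is an a-model. By 1.7(4), $B_\ell$ is domination equivalent over $C$ to a finite independent set $I_\ell$ of realizations of regular types, each equal or orthogonal to $\mathrm{tp}(c/C)$.

Then $I_1\cup I_2$ is independent and dominates $B_1B_2$, and $c$ is independent from each of its members. Triviality and orthogonality give $c\downarrow_C I_1I_2$, hence $c\downarrow_C B_1B_2$. The last sentence of (3) follows by induction.

4) Take $D\supseteq C$ with $c\downarrow_C D$, and a realization $b$ of $r|D$ that forks with $c$ over $D$. Apply (3) to $b$ and $D$. $\square_{1.13}$

**1.14 Claim.** Let $A$ be closed and let $q$ be a class of level $\alpha$ non-orthogonal to $\mathrm{tp}(b/A)$. There is $c\in A+b$ such that:

- (a) $\mathrm{tp}(c/A)\not\perp q$;
- (b) every other class non-orthogonal to $\mathrm{tp}(c/A)$ has level less than $\alpha$;
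- (c) $U(c/A)<\omega^{\alpha+1}$, and if $q$ is trivial then $U(c/A)<\omega^\alpha\cdot2$.

*Proof.* Choose $e\downarrow_A b$ and $d$ such that $\mathrm{tp}(d/A+e)$ is a monomial member of $q$ and $d$ forks with $b$ over $A+e$. (Conjugating over $A$ does not change $q$, by 1.7(3).) Choose a finite tuple $c$ from $\mathrm{Cb}(ed/A+b)$ with $ed\downarrow_{Ac}b$. Then $d$ forks with $c$ over $A+e$, and $c\downarrow_Ae$. This gives (a).

Let $\langle e_id_i:i<\omega\rangle$ be a Morley sequence in $\mathrm{tp}(ed/A+b)$, and put $D=A+\{e_i:i<\omega\}$. We have $b\downarrow_A D$, and $\{e_j:j\ne i\}\downarrow_A be_id_i$ for each $i$. So each $\mathrm{tp}(d_i/D)$ is a monomial member of $q$, and each $d_i$ forks with $b$ over $D$. A canonical base is algebraic over a Morley sequence, so for some $m$,
$$c\in D+d_0\dots d_{m-1},\qquad c\downarrow_A D .$$
Hence $U(c/A)\le U(d_0\dots d_{m-1}/D)\le\omega^\alpha m$.

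A class non-orthogonal to $\mathrm{tp}(c/A)$ is non-orthogonal to some $\mathrm{stp}(d_i/Dd_0\dots d_{i-1})$. That type either lies in $q$ or has rank less than $\omega^\alpha$. This gives (b).

Suppose $q$ is trivial. Since $b$ has finite weight, the $d_i$ are not independent over $D$. By 1.13(3), two of them fork over $D$. The pairs $e_id_i$ form an indiscernible set over $A$, so any two of the $d_i$ fork over $D$. Thus $U(d_i/Dd_0)<\omega^\alpha$ for all $i$. The Lascar inequalities now give $U(d_0\dots d_{m-1}/D)<\omega^\alpha\cdot 2$. $\square_{1.14}$

**1.15 Conclusion.** Let $A$ be closed.

1) If $b\notin A$, there is $c\in(A+b)\setminus A$ such that either $\mathcal P(A+c)=\mathcal P(A)$, or $\mathrm{tp}(c/A)$ is monomial and its class is trivial and in $\mathbf P$.

2) If $q\in R(A)$ is trivial of level $\alpha$, there is $e$ with $U(e/A)<\omega^\alpha$ such that $q$ contains a monomial type over $A+e$.

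*Proof.* 1) Take $q$ non-orthogonal to $\mathrm{tp}(b/A)$ of least level $\alpha$, and take $c$ from 1.14. By minimality, $q$ is the only class non-orthogonal to $\mathrm{tp}(c/A)$. If $\mathcal P(A+c)\ne\mathcal P(A)$, then $q$ is trivial and in $\mathbf P$, by 1.13(2). So $U(c/A)=\omega^\alpha+\gamma$ with $\gamma<\omega^\alpha$. If $\gamma>0$, then 1.7(1) gives a non-orthogonal class of lower level. Hence $\gamma=0$.

2) By 1.14 there is $c$ with $\mathrm{tp}(c/A)\not\perp q$ and $U(c/A)<\omega^\alpha\cdot2$. Among the $e$ with $U(e/A)<\omega^\alpha$, choose one minimizing $U(c/Ae)$. As $\mathrm{tp}(e/A)\perp q$, we have $\mathrm{tp}(c/A+e)\not\perp q$. So $U(c/Ae)=\omega^\alpha+\gamma$ with $\gamma<\omega^\alpha$.

If $\gamma>0$, then $\mathrm{tp}(c/A+e)$ is non-orthogonal to a class of level less than $\alpha$. By 1.14 there is $e'\in(A+ec)\setminus(A+e)$ with $U(e'/Ae)<\omega^\alpha$. Then $ee'$ contradicts the choice of $e$. So $\mathrm{tp}(c/A+e)$ is as required. $\square_{1.15}$

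**1.16 Definition.** Let $q$ be a trivial class of level $\alpha$. For $X\subseteq M$ put
$$\mathrm{cl}(X)=\{b\in M:U(b/X)<\omega^\alpha\}.$$
By the Lascar inequalities this is a finitary closure operator, and its values are closed sets.

Let $A\subseteq M$ be $\epsilon$-finite with $q\in R(A)$. A *generator over $A$* is an element $c\in M$ such that $\mathrm{tp}(c/\mathrm{cl}(A))$ is a monomial member of $q$. The *point* it generates is $\mathrm{cl}(Ac)$. Let $Y_q(A)$ be the set of these points.

Equivalently, $c$ is a generator iff $\mathrm{tp}(c/A+e)$ is a monomial member of $q$ for some $e$ with $U(e/A)<\omega^\alpha$. By saturation it does not matter whether $e$ is sought in $M$ or in $\mathfrak C$. Two generators $c,d$ give the same point iff they fork over $\mathrm{cl}(A)$, iff $U(d/Ac)<\omega^\alpha$. Hence any map $g$ defined on the relevant elements preserves "being a generator" and "generating the same point", with $gq$ in place of $q$.

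**1.17 Claim.** Let $q$ and $A$ be as in 1.16.

1) Let $r\in q$ be a monomial type over an $\epsilon$-finite $B\subseteq\mathrm{cl}(A)$. Every point over $A$ has a generator realizing $r$.

2) Let $A_0\subseteq A$ be closed with $q\in R(A_0)$. The set $Z=\{y\in Y_q(A_0):y\subseteq\mathrm{cl}(A)\}$ is finite, and $y\mapsto\mathrm{cl}(A\cup y)$ is a bijection from $Y_q(A_0)\setminus Z$ onto $Y_q(A)$.

*Proof.* 1) Let $c$ be a generator. Take an $\epsilon$-finite $C$ with $A+B\subseteq C\subseteq\mathrm{cl}(A)$ and $c\downarrow_C\mathrm{cl}(A)$. By 1.13(4) and saturation, some $d\in M$ realizes $r|C$ and forks with $c$ over $C$. It generates the same point.

2) Put $K=\mathrm{cl}(A_0)$. By 1.13(3), generators of distinct points over $A_0$ form an independent family over $K$. Those lying in $\mathrm{cl}(A)$ fork with $A$ over $K$. Since $A$ has finite weight over $K$, the set $Z$ is finite.

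If $c$ generates a point outside $Z$, then $U(c/\mathrm{cl}(A))\ge\omega^\alpha$. So $c\downarrow_K\mathrm{cl}(A)$, and $c$ is a generator over $A$. If $d$ generates a different point outside $Z$, then 1.13(3) gives $c\downarrow_K\mathrm{cl}(A)d$. So the function is well defined and injective.

By 1.15(2) and saturation, there is a monomial $r\in q$ over $A_0+e$ for some $e\in K$. Its realizations in $M$ are generators over $A_0$, so (1) gives surjectivity. $\square_{1.17}$

**1.18 Definition.** Let $G$ be a groupoid.

1) $G$ satisfies $(E_\alpha)$ if 1.3(4)(a) holds whenever $U(b/A)<\omega^\alpha$.

2) Let $f:A\to A'$ be in $G$ and let $q\in R(A)$ be trivial. We say that $f$ *links* $y\in Y_q(A)$ to $y'\in Y_{fq}(A')$ if some $g\in G$ extending $f$ sends a generator of $y$ to a generator of $y'$. This defines a bipartite graph, the *$q$-graph* of $f$. We call $f$ *$q$-matched* if this graph has a perfect matching.

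**1.19 Claim.** In the situation of 1.18(2), suppose $q$ has level $\alpha$ and $G$ satisfies $(E_\alpha)$.

1) A map $g$ witnessing a link from $y$ to $y'$ can be chosen with any given finite subset of $y$ in its domain. It sends every generator of $y$ in its domain to a generator of $y'$.

2) Identity maps link each point to itself, and links can be inverted and composed. Hence the $q$-graph of $f$ is a disjoint union of isolated vertices and complete bipartite graphs, which we call *blocks*.

3) Suppose $f\subseteq g\in G$, $c\in\mathrm{Dom}\,g$, and $\mathrm{tp}(c/A)$ is a monomial member of $q$. The two sides of the block of $\mathrm{cl}(Ac)$ have cardinalities $\dim O(c/A)$ and $\dim O(gc/A')$.

*Proof.* 1) Finite tuples from $y$ have rank less than $\omega^\alpha$ over the domain of any witness. Use $(E_\alpha)$ and the last paragraph of 1.16.

2) Identities and inverses are clear. To compose two links, use (1) to choose witnesses that use the same generator of the middle point. The description of the graph follows from $ff^{-1}f=f$.

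3) By (1) applied to $f^{-1}$, the points linked to $\mathrm{cl}(A'\cup\{gc\})$ are exactly those generated by members of $O(c/A)$. Two members generate the same point iff they fork over $A$. By triviality, the number of these points is $\dim O(c/A)$. The other side is symmetric. $\square_{1.19}$

**1.20 Claim.** Let $G$ be an additive groupoid satisfying $(E_\alpha)$. Let $f:A\to A'$ be in $G$, let $f_0:A_0\to A'_0$ be its restriction to a closed set, and let $q\in R(A_0)$ be trivial of level $\alpha$. Then $f$ is $q$-matched iff $f_0$ is.

*Proof.* Let $Z\subseteq Y_q(A_0)$ and $Z'\subseteq Y_{fq}(A'_0)$ be the finite sets of 1.17(2).

$(*)_1$ The $q$-graph of $f_0$ contains a perfect matching between $Z$ and $Z'$.

[Why? Apply $(E_\alpha)$ in both directions. This extends $f$ to some $g\in G$ whose domain contains a generator of each point of $Z$, and whose range contains a generator of each point of $Z'$. The map $g$ and its inverse preserve being a generator, generating the same point, and membership in $\mathrm{cl}(A)$, respectively $\mathrm{cl}(A')$. So $g$ induces the matching.]

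$(*)_2$ For $y\notin Z$ and $y'\notin Z'$, the map $f_0$ links $y$ to $y'$ iff $f$ links $\mathrm{cl}(A\cup y)$ to $\mathrm{cl}(A'\cup y')$.

Suppose first that $f$ links these points. Let $c$ generate $y$ over $A_0$. By 1.19(1), some $g\in G$ extending $f$ sends $c$ to a generator of $\mathrm{cl}(A'\cup y')$ over $A'$. Then $gc$ generates over $A'_0$ a point outside $Z'$. By the injectivity in 1.17(2), that point is $y'$.

Conversely, suppose $f_0$ links $y$ to $y'$. Let $w$ be the weight of $A$ over $A_0$, which is also that of $A'$ over $A'_0$. Take independent conjugates over $A_0$ of the element given by 1.15(2). This yields an $A_0$-independent sequence $e_0,\dots,e_{2w}$ in $\mathrm{cl}(A_0)$, and monomial types $r_i\in q$ over $A_0+e_i$.

By 1.17(1), $y$ has a generator $d_i$ realizing $r_i$. By 1.19(1), some $g\in G$ extending $f_0$ is defined on all the $e_id_i$ and sends each $d_i$ to a generator of $y'$.

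At most $w$ of the $e_i$ fork with $A$ over $A_0$, and at most $w$ of the $ge_i$ fork with $A'$ over $A'_0$. Fix $i$ for which neither happens. Since $e_i\in\mathrm{cl}(A)$ and $d_i\notin\mathrm{cl}(A)$,
$$U(d_i/Ae_i)\ge\omega^\alpha=U(d_i/A_0e_i).$$
Hence $e_id_i\downarrow_{A_0}A$. In the same way $g(e_id_i)\downarrow_{A'_0}A'$. By 1.8, $f$ and $g\restriction(A_0+e_id_i)$ have a common extension in $G$. This proves $(*)_2$.

By $(*)_2$ and 1.17(2), the $q$-graph of $f$ is isomorphic to the $q$-graph of $f_0$ with $Z\cup Z'$ deleted. By $(*)_1$, this deletion removes no isolated vertex, and removes the same finite number of vertices from the two sides of each block. So it does not affect the existence of a perfect matching. $\square_{1.20}$

**1.21 Lemma.** Let $F$ be a system on the a-models $M_1,M_2$ whose members preserve $d$. Assume:

$\otimes$ If $q\in R(M)$ and $q'\in R(M')$ are conjugate and not in $\mathbf P$, then $d_M(q)=d_{M'}(q')$.

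Then $F$ is contained in an additive system.

*Proof.* Call a set $H$ of $\epsilon$-maps *local* if it contains every $\epsilon$-map $f$ with the following property:

> for each $q\in\mathcal P(\mathrm{Dom}f)$ there is a closed $A_0\subseteq\mathrm{Dom}f$ such that $q\in R(A_0)$ and $f\restriction A_0\in H$.

The set of all $\epsilon$-maps is a local groupoid, and an intersection of local groupoids is a local groupoid. Let $G$ be the least local groupoid containing $F$. By 1.13(1), $G$ is additive. We show in four steps that it is a system.

*First: every member of $G$ preserves $d$.* The $\epsilon$-maps preserving $d$ form a groupoid containing $F$. This groupoid is local, since $\otimes$ takes care of the classes outside $\mathbf P$.

*Second: if $G$ satisfies $(E_\alpha)$, then every $f\in G$ is $q$-matched for every trivial $q\in\mathcal P(\mathrm{Dom}f)$ of level $\alpha$.* Let $H$ be the set of $f\in G$ with this property, where links are always computed in $G$. By 1.19(2), $H$ contains the identities and is closed under inverse and composition. By 1.20, it is closed under restriction and is local. By the minimality of $G$, it remains to check that $F\subseteq H$.

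Let $f\in F$ and let $q$ be as above. By 1.20 we may replace $f$ by an extension in $F$. So assume that $q$ contains a monomial type $r$ over $A=\mathrm{Dom}f$. Consider the $q$-graph of $f$ computed in $F$. It has no isolated vertices, by 1.3(4)(a). Every point over $A$ has a generator realizing $r$, by 1.17(1). So the two sides of each block have the same cardinality, by 1.19(3) and 1.3(4)(b) for $F$. This graph therefore has a perfect matching, which is also a perfect matching of the graph computed in $G$.

*Third: $G$ satisfies $(E_\alpha)$ for every $\alpha$.* The case $\alpha=0$ and the limit cases are immediate. Assume $(E_\alpha)$. We prove $(E_{\alpha+1})$ by induction on $U(b/A)<\omega^{\alpha+1}$, simultaneously for all $f\in G$, where $A=\mathrm{Dom}f$.

If $b\notin A$, take $c$ from 1.15(1). Since $U(b/Ac)<U(b/A)$, it suffices to extend $f$ to $A+c$.

- Suppose $\mathcal P(A+c)=\mathcal P(A)$. By the saturation of $M'$, $f$ extends to a map with domain $A+c$. By locality, this map is in $G$.
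- Otherwise $\mathrm{tp}(c/A)$ is monomial, and its class $q\in\mathbf P$ is trivial of some level $\beta\le\alpha$. As $(E_\beta)$ holds, the second step shows that $f$ links the point generated by $c$ to some point. Now 1.19(1) gives the extension.

Thus 1.3(4)(a) holds.

*Fourth: 1.3(4)(b) holds.* Let $g\in G$ have domain $A+c$, where $r=\mathrm{tp}(c/A)$ is monomial of class $q$.

If $\mathcal P(A+c)=\mathcal P(A)$, then locality gives $O(c/A)=r(M)$, and likewise $O(gc/gA)=(gr)(M')$. These have equal dimensions by the first step. Otherwise $q$ is trivial and in $\mathbf P$, by 1.13(2). Then $g\restriction A$ is $q$-matched by the second step, and 1.19(3) gives the equality. $\square_{1.21}$

**1.22 Proof of 1.6(1), (2).** Let $M_1=M$ and $M_2=N$, let $F$ be as in 1.4, and let $f\in F$ be the given map. By 1.4, $N$ is an a-model. Extending $f$ within $F$, we may assume that $E=\mathrm{Dom}f$ witnesses that $M$ is balanced.

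Name each $e\in E$ in $M$, and its image $fe$ in $N$, by one new constant. Both models become a-models of a complete superstable theory $T(E)$. Let $F_E$ consist of the members of $F$ that are defined on the constants and preserve them. This is a system for $T(E)$, and its members preserve $d$.

We check $\otimes$ for $T(E)$. A DOP witness in $T(E)$ is also one in $T$. So $\otimes$ holds for two classes in $R(M)$, because $M$ is balanced over $E$. Any class in $R(N)$ is carried by a member of $F_E$ to a conjugate class in $R(M)$ of the same dimension. So $\otimes$ holds in general.

By 1.21, $f$ belongs to an additive system. By 1.12, it extends to an isomorphism. If we are given only that $M\equiv_{\mathcal L}N$, then 1.4(1) supplies $f$. Under NDOP the condition in 1.5(2) is vacuous, which gives part (2). $\square_{1.6(1),(2)}$

## §2 Types with a DOP witness

We now show that no further class can be left unrestricted.

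**2.1 Theorem.** Suppose the class $p$ has a DOP witness. Let $\kappa\ge2^{|T|}$ and $\theta=\kappa^+$. There are two $\mathcal L$-equivalent, non-isomorphic a-models of cardinality $\theta$ such that, in each of them, every class not conjugate to $p$ has dimension $\theta$.

Fix $p,\kappa,\theta$ for the rest of the section.

**2.2 Claim.** There are $\epsilon$-finite sets $A\subseteq D$, elements $b,c\in D$, and a type $r\in p$ over $D$, such that:

- (a) $b\downarrow_A c$ and $p\notin R(A+b)\cup R(A+c)$;
- (b) $D$ is dominated by $bc$ over $A$, by $b$ over $A+c$, and by $c$ over $A+b$.

*Proof.* Let $N_0,\dots,N_3$ be a witness. Choose $d\in N_3$ such that $p$ contains a type over $\mathrm{acl}(d)$. Choose $b\in N_1$ and $c\in N_2$ with $\mathrm{stp}(d/bc)\vdash\mathrm{tp}(d/N_1N_2)$. By 1.7(4), $bcd$ is dominated by $bc$ over $N_0$, by $b$ over $N_2$, and by $c$ over $N_1$.

Take an $\epsilon$-finite $A\subseteq N_0$ with $bc\downarrow_A N_0$, and put $D=A+bcd$. Clause (a) is clear. Since $d\downarrow_{bc}N_1N_2$, we have
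$$D\downarrow_A N_0,\qquad D\downarrow_{A+c}N_2,\qquad D\downarrow_{A+b}N_1 .$$
Clause (b) follows, because domination descends along independent extensions of the base.

[Why? Suppose $x\in D$ dominates $D$ over $N$, and $D\downarrow_B N$ with $B\subseteq N$. Given $z\downarrow_B x$, move $z$ over $BD$ so that $z\downarrow_{BD}N$. Then $zD\downarrow_B N$, so $z\downarrow_N x$. Hence $z\downarrow_N D$, and so $z\downarrow_B D$.] $\square_{2.2}$

A *copy at $(b',c')$* is an elementary map $u$ with domain $D$ that fixes $A$ pointwise and sends $bc$ to $b'c'$.

**2.3 Claim.** There is an Ehrenfeucht–Mostowski template, in a Skolemized language of size $\kappa$ with constants for $A$, with the following property. Let $I$ be a linear order of cardinality $\theta$, and let $M(I)$ be the resulting model of $T$, with skeleton $\langle b_sc_s:s\in I\rangle$. Then:

- (a) $M(I)$ is an a-model of cardinality $\theta$;
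- (b) every class in $R(M(I))$ not conjugate to $p$ has dimension $\theta$;
- (c) for distinct $s,t\in I$, we have $s<t$ iff there is a copy $u$ at $(b_s,c_t)$ with range in $M(I)$ and $d_{M(I)}(up)<\theta$.

*Proof.* Let $\lambda=\beth_{(2^\kappa)^+}$. Take an $A$-independent family $\{b_i,c_i:i<\lambda\}$, with each $b_i$ realizing $\mathrm{tp}(b/A)$ and each $c_i$ realizing $\mathrm{tp}(c/A)$. Put $x_i=b_ic_i$.

$(*)_1$ If $u$ is a copy at $(b_i,c_j)$, $v$ is a copy at $(b_k,c_l)$, and $(i,j)\ne(k,l)$, then $up\ne vp$.

[Why? By 2.2(b), $uD$ and $vD$ are independent over $A+b_i$ if $i=k$, over $A+c_j$ if $j=l$, and over $A$ otherwise. Apply 1.7(3) and 2.2(a).]

Let $N$ be a-prime over $X=A\cup\{b_i,c_i:i<\lambda\}$. For $i<j$, choose a copy $u_{ij}$ at $(b_i,c_j)$ with range in $N$. Put $S=\{u_{ij}p:i<j<\lambda\}$.

$(*)_2$ Each $(u_{ij}r)(N)$ has a countably infinite basis $B_{ij}$.

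[Why? By 2.2(b), $X\setminus\{b_i,c_j\}$ is independent from $u_{ij}D$ over $A$. Also $u_{ij}p\notin R(A)$. So a basis remains a Morley sequence over $u_{ij}D\cup X$, and is therefore indiscernible over $X$. Use 1.7(4),(5).]

Extend $N$ by a continuous chain of a-models. At each step, realize a regular type over the current model whose class is outside $S$, and take an a-prime model. By domination and 1.7(5), each $B_{ij}$ remains a basis throughout.

Do this in $\omega$ rounds, treating in each round $\lambda$ times every class outside $S$ that is non-orthogonal to the model at the start of the round. The result is an a-model $M^*$ in which every class outside $S$ has dimension at least $\lambda$.

Expand $M^*$ by constants for $A$ and by the following functions, and then Skolemize.

- Functions $W_\xi$, $\kappa$ of them for each pair of sorts, such that for every $a$ the elements $W_\xi(a)$ realize all types over $\mathrm{acl}(a)$.
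- Functions $H_\xi$ such that, whenever $\mathrm{tp}(W_\xi(a)/\mathrm{acl}(a))$ is regular with class outside $S$, the sequence $\langle H_\xi(a,x_k):k<\lambda\rangle$ is a Morley sequence in that type.
- Functions $U_e$ for $e\in D$ and $V_n$ for $n<\omega$, such that for $i<j$ we have $U_e(x_i,x_j)=u_{ij}(e)$ and $\{V_n(x_i,x_j):n<\omega\}=B_{ij}$.

Morley's application of the Erdős–Rado theorem (see [Sh:c, VII, §5]) gives an indiscernible sequence in the expanded language, each of whose finite increasing tuples has the type of an increasing tuple of the $x_i$. This is our template. For $Y\subseteq I$, write $M(Y)$ for the hull of $\{x_s:s\in Y\}$. If $Y$ is finite, then $M(Y)$ embeds elementarily into the expansion of $M^*$, with the skeleton going to the $x_i$ in increasing order.

The functions $W_\xi$ give (a).

If $s<t$, the elements $U_e(x_s,x_t)$ define a copy $u$ at $(b_s,c_t)$. Every realization of $ur$ in $M(I)$ lies in some $M(Y)$ with $Y$ finite and $s,t\in Y$. So it forks over $uD$ with $\{V_n(x_s,x_t):n<\omega\}$. Hence $d_{M(I)}(up)=\aleph_0$.

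Finally, let $q\in R(M(I))$ be either not conjugate to $p$, or of the form $up$ for a copy $u$ in $M(I)$ at $(b_s,c_t)$ with $s>t$. Represent $q$ by a type $\mathrm{tp}(W_\xi(a)/\mathrm{acl}(a))$. For all large enough finite $Y$, the embedding of $M(Y)$ into $M^*$ sends $q$ outside $S$; in the second case this is by $(*)_1$. So $\langle H_\xi(a,x_k):k\in I\rangle$ is a Morley sequence in that type, and $d_{M(I)}(q)=\theta$. This proves (b) and completes (c). $\square_{2.3}$

Call a linear order *$\theta$-dense* if it has cardinality $\theta$, has no endpoints, and has $\theta$ elements between any two distinct points.

**2.4 Claim.** Let $I,J$ be $\theta$-dense and let $\rho$ be a finite partial isomorphism from $I$ to $J$. The induced map $\hat\rho:M(\mathrm{Dom}\,\rho)\to M(\mathrm{Rang}\,\rho)$ preserves all $\mathcal L$-formulas, evaluated in $M(I)$ and $M(J)$. In particular, $M(I)\equiv_{\mathcal L}M(J)$.

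*Proof.* We use induction on the formula, for all $I,J,\rho$ at once. First order formulas and connectives are clear. For 1.1(a), note that every $\epsilon$-finite set lies in the hull of a finite set of indices, and that $\rho$ can be extended back and forth.

For 1.1(b) and (c), let $X\subseteq M(I)$ and $X'\subseteq M(J)$ be the two solution sets. In case (c), the requirement that the solutions realize one regular type transfers by back and forth, so we may assume it holds. In case (b), use the pregeometry in which all sets are independent. In both cases we must show $\dim X=\dim X'$.

Let $\bar s$ list $\mathrm{Dom}\,\rho$. By the induction hypothesis, maps induced by finite extensions of $\rho$ respect $X$, $X'$ and their pregeometries. The same holds for finite partial automorphisms of $I$ fixing $\bar s$.

Choose countable dense suborders without endpoints $I_0\supseteq\bar s$ and $J_0\supseteq\rho\bar s$. Since $\rho$ extends to an isomorphism $I_0\to J_0$, the sets $X\cap M(I_0)$ and $X'\cap M(J_0)$ have the same dimension $\nu\le\kappa$. By symmetry it suffices to prove the following, since then both dimensions are $\nu$ or both are $\theta$.

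$(*)$ If $\dim X<\theta$, then $X'\cap M(J_0)$ spans $X'$.

Suppose $X\cap M(Y)$ spans $X$, where $\bar s\subseteq Y\subseteq I$ and $|Y|<\theta$. The set $X$ is a union of *families* $\{\tau(\bar s,\bar k):\bar k\in\Omega\}$. Here $\tau$ is a term applied to the skeleton, and $\Omega$ is the set of increasing tuples from $I\setminus\bar s$ with a given order type over $\bar s$. Fix one family. A *box* is a subset of $\Omega$ that is a product of non-empty open intervals. By the span or dimension of a box we mean that of its image under $\tau$.

Choose $\bar k\in\Omega$ disjoint from $Y$. For some finite $Y_0$ with $\bar s\subseteq Y_0\subseteq Y$, the element $\tau(\bar s,\bar k)$ is in the span of finitely many members of $X\cap M(Y_0)$. The same members span a whole box around $\bar k$. So some box has finite dimension $m$.

Any finite subset of a box can be moved into any other box by a partial automorphism fixing $\bar s$. So all boxes have dimension $m$. If two boxes meet, their intersection is a box, and hence they have the same span.

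Two tuples of $\Omega$ that differ in only one coordinate lie in a common box. Any two tuples of $\Omega$ are joined by finitely many such changes: lower the coordinates of each, from first to last, to the coordinatewise minimum. Hence the whole family has dimension $m$.

The same finite configurations occur in $I$, $J$ and $J_0$. So the corresponding family in $M(J)$ has dimension $m$, and so does its part indexed by $J_0$. That part therefore spans the family. As $X'$ is the union of these families, $(*)$ follows. $\square_{2.4}$

**2.5 Proof of 2.1.** Let $J$ be the set of finitely supported functions $\theta\to\mathbb Q$, ordered lexicographically. It is $\theta$-dense. For $\delta<\theta$, let $J_\delta$ consist of the functions supported in $\delta$. The position of $x\in J$ relative to $J_\delta$ is determined by $x\restriction\delta$ and the sign of the first non-zero value of $x$ from $\delta$ on, if there is one. So finite tuples from $J$ have at most $\kappa$ order types over $J_\delta$.

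Let $\mu$ be least with $2^\mu>\kappa$, and order ${}^\mu2$ lexicographically. Let $K_1$ be the set of eventually zero sequences, so $|K_1|\le\kappa$. Let $K_2$ be a set of $\theta$ other sequences. Between any two members of $K_2$ lies a member of $K_1$. The lexicographic product $I=(K_1\cup K_2)\times J$ is $\theta$-dense. Put $I_\ell=K_\ell\times\{0\}$.

By 2.3 and 2.4, it remains to show that there is no isomorphism $\pi:M(I)\to M(J)$. Suppose there is one. Choose $\delta<\theta$ with
$$\pi\bigl(A\cup\{b_s:s\in I_1\}\bigr)\subseteq M(J_\delta).$$
By counting, there are $t<t'$ in $I_2$ such that $\pi c_t$ and $\pi c_{t'}$ are given by the same term, applied to tuples with the same order type over $J_\delta$. Pick $s\in I_1$ with $t<s<t'$.

By 2.4, $\pi(A,b_s,c_t)$ and $\pi(A,b_s,c_{t'})$ satisfy the same $\mathcal L$-formulas in $M(J)$. Hence so do $(A,b_s,c_t)$ and $(A,b_s,c_{t'})$ in $M(I)$. But the condition in 2.3(c) is expressed by an $\mathcal L$-formula, which holds of the second triple and fails of the first. This is a contradiction. $\square_{2.1}$

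**2.6 Proof of 1.6(3).** If (a) holds, every model as in (b) is balanced, so 1.6(1) gives (b). Clearly (b) implies (c). If (a) fails, apply 2.1 with $\kappa=2^{|T|}$ to some $p\in\mathbf Q\setminus\mathbf P$. All conjugates of $p$ lie in $\mathbf Q$, so the two models refute (c). $\square_{1.6}$

## Appendix

The appendix of [Sh 401] discusses when non-isomorphism survives an extension of the set-theoretic universe, and observes that the characterization theorem gives a positive answer for its models. The same observation now applies in any language and without NDOP.

**Conclusion.** Let $V_1\subseteq V_2$ be transitive models of ZFC with the same cardinals. Suppose that in $V_1$, $T$ is complete and superstable, $M$ is a balanced a-model, and $N\models T$. Suppose $V_1$ and $V_2$ have the same subsets of $|T|$. If $M\cong N$ in $V_2$, then $M\cong N$ in $V_1$.

*Proof.* Let $\pi\in V_2$ be an isomorphism. Its restriction to an $\epsilon$-finite set is coded by a subset of $|T|$, so it is an $\epsilon$-map belonging to $V_1$. Hence $\pi$ and $\pi^{-1}$ carry the sequences quantified over in $V_1$ to such sequences. They also preserve regularity and independence as computed in $V_1$.

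Since the cardinals are the same, induction on formulas shows that $\pi$ preserves every $\mathcal L$-formula of $V_1$, evaluated in $V_1$. So $M\equiv_{\mathcal L}N$ in $V_1$, and 1.6(1) applies there. $\square$

## References

[BLSh 464] J. T. Baldwin, M. C. Laskowski and S. Shelah. Forcing isomorphism. *Journal of Symbolic Logic*, 58:1291–1301, 1993.

[BoHr] E. Bouscaren and E. Hrushovski. Classifiable theories without finitary invariants. *Annals of Pure and Applied Logic*, 142:296–320, 2006.

[La] D. Lascar. Relation entre le rang U et le poids. *Fundamenta Mathematicae*, 121:117–123, 1984.

[LwSh 933] M. C. Laskowski and S. Shelah. $\mathbf P$-NDOP and $\mathbf P$-decompositions of $\aleph_\epsilon$-saturated models of superstable theories. *Fundamenta Mathematicae*, 229:47–81, 2015. Numbering as in arXiv:1206.6028.

[Pi] A. Pillay. *Geometric Stability Theory*. Oxford University Press, 1996.

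[Sh 220] S. Shelah. Existence of many $L_{\infty,\lambda}$-equivalent, non-isomorphic models of $T$ of power $\lambda$. *Annals of Pure and Applied Logic*, 34:291–310, 1987.

[Sh:c] S. Shelah. *Classification Theory and the Number of Nonisomorphic Models*, second edition. North-Holland, 1990.

[Sh 401] S. Shelah. Characterizing an $\aleph_\epsilon$-saturated model of superstable NDOP theories by its $\mathbb L_{\infty,\aleph_\epsilon}$-theory. *Israel Journal of Mathematics*, 140:61–111, 2004. arXiv:math/9609215.

[Wa] F. O. Wagner. *Simple Theories*. Kluwer, 2000.
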